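# Multi-Setting Mermin Test for Noise-Tolerant Certification of GHZ States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell tests on GHZ states are a common benchmark for small quantum computers. A large enough Mermin violation also certifies the fidelity of the prepared state without any model of the measurements. The optimal certificate of this kind was recently determined, and it becomes trivial at visibility $1/\sqrt2\approx0.707$. In this paper we show that additional measurement settings overcome this limit. We prove a fidelity bound for an $m$-setting test on $n$ parties of arbitrary dimension. Its threshold visibility lies below $1/\sqrt2$ for $m\ge5$ and $n\ge5$, and tends to $0.67$ as $m$ and $n$ grow. The slope of the bound improves from $1.707$ to $1.515$ in the same limit.

## 1 Introduction

Preparing an entangled state of all available qubits is a natural test of a quantum processor. Rönkkö et al. [1] did so on a 5-qubit superconducting computer and showed that their GHZ state violates Mermin's inequality [2]. Their analysis stops at excluding local realism. A stronger conclusion is a lower bound on the *extractability* $\Xi$, the best GHZ fidelity that local operations can obtain from the prepared state [3, 4]. Every state has $\Xi\ge1/2$, and $\Xi>1/2$ implies genuine multipartite entanglement.

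For the Mermin–Ardehali–Belinskii–Klyshko (MABK) test, which has two settings per party, this problem is solved. Kaniewski [4] treated three parties, Jha, Singh and Pan [5] treated four and five, and Cao et al. [6] obtained a bound independent of the number of parties. Kreindel and Zabokritskiy [7, Theorem 1] proved that, for all $n\ge3$, the least extractability at normalized score $v\in[1/\sqrt2,1]$ is exactly

$$
1-\left(1+\tfrac1{\sqrt2}\right)(1-v). \tag{1}
$$

No analysis of the MABK score can therefore certify $\Xi>1/2$ when $v\le1/\sqrt2$.

Tests with more settings are well known [8, 9]. They witness genuine multipartite entanglement down to $v=2/\pi$ [10, 11], and a variant has been run on up to 80 qubits [12]. These witnesses do not bound the fidelity. The proofs of Eq. (1) do not extend to them, because they rely on Jordan's lemma, which reduces two binary observables to qubit blocks and fails for three.

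Here, we prove a fidelity bound for a multi-setting test. To our knowledge, it is the first to certify $\Xi>1/2$ for a GHZ state in white noise below visibility $1/\sqrt2$. We aim at an operator inequality, as in [4], but replace Jordan's lemma by a decomposition modeled on Ando's theorem on the numerical radius [13]. The decomposition is obtained by semidefinite duality, which has also been used to optimize extraction maps numerically [14]. The work is entirely theoretical.

Section 2 states the bound. Its proof has two parts, namely

- a decomposition of the observables of a single device (Section 3), and
- the construction and analysis of the extraction channels (Section 4).

Section 5 applies the bound to benchmarking, and Sections 6 and 7 give a summary and the remaining questions.

### Notation

Scalars stand for multiples of the identity, and $X,Y$ are Pauli matrices. We write

$$
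M\preceq(P,Q)\quad\text{if}\quad\begin{pmatrix}P&M\\M^\dagger&Q\end{pmatrix}\ge0 .
$$

We use the following standard facts [15].

1. $M\preceq(FF^\dagger,GG^\dagger)$ if and only if $M=FCG^\dagger$ for a contraction $C$.
2. Such relations may be added and tensored, and $P,Q$ may be increased.
3. $M\preceq(P,Q)$ implies $\pm M\preceq(tP,Q/t)$ for $t>0$, as well as $FMG^\dagger\preceq(FPF^\dagger,GQG^\dagger)$ and $M+M^\dagger\le P+Q$.
4. For Hermitian $M$, the relation $M\preceq(P,P)$ means $-P\le M\le P$.

The constants used throughout are

$$
\gamma=0.21,\qquad r_0=0.34,\qquad \theta=\frac{m-2+\gamma}{m-1},\qquad r=\frac{r_0}{\sqrt\theta}.
$$

For $m\ge3$ we have $\gamma<r_0<r<0.44$. Decimals in the proofs are exact.

### Estimating the Bell score

The parties share a state $\rho$. Party $j$ has $m$ binary measurements, described by arbitrary Hermitian contractions $A_{j,0},\dots,A_{j,m-1}$. The score is $v=\mathrm{tr}(\rho W)$, where $W$ is a Bell operator of the type introduced in [8, 9]:

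$$
W=\frac{2}{m^n}\sum_{x_1,\dots,x_n}\cos\!\Big(\frac{\pi}{m}\sum_jx_j\Big)\bigotimes_jA_{j,x_j}
=\bigotimes_ja_j+\bigotimes_ja_j^\dagger,
\qquad a_j=\frac1m\sum_xe^{i\pi x/m}A_{j,x}. \tag{2}
$$

The intended observables are $\cos(\pi x/m)X+\sin(\pi x/m)Y$. They give $a_j=|0\rangle\langle1|$, so that

$$
v=2\,\mathrm{Re}\,\langle0\cdots0|\rho|1\cdots1\rangle
$$

for every $m$. The ideal MABK test measures the same quantity, so the two tests can be compared at equal $v$. For a GHZ state in white noise, $v$ is the visibility. For $m=2$ and $n=5$, the operator $16W$ is the polynomial $M_5$ of [1].

To estimate $v$, one draws the settings uniformly and records $2\cos(\pi\sum_jx_j/m)$ times the product of the outcomes. This variable lies in $[-2,2]$ and has mean $v$. By Hoeffding's inequality, $8\varepsilon^{-2}\ln(1/\delta)$ independent shots give a one-sided error of at most $\varepsilon$ with confidence $1-\delta$, for any $m$ and $n$.

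## 2 Certified fidelity

Let $|\Psi_n\rangle=(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ and

$$
\Xi(\rho)=\sup\,\langle\Psi_n|(\Lambda_1\otimes\cdots\otimes\Lambda_n)(\rho)|\Psi_n\rangle,
$$

where each $\Lambda_j$ is a channel from the system of party $j$ to a qubit.

**Theorem.** *Let $n\ge3$, $m\ge3$ and $r=0.34\sqrt{(m-1)/(m-1.79)}$. Every state and every choice of measurements with score $v$ satisfy*

$$
\Xi(\rho)\ \ge\ \frac{v-r-r^{n-1}}{1-r-r^{n-1}+r^n}. \tag{3}
$$

*In particular, $\Xi(\rho)>1/2$ whenever*

$$
v>v_*=\tfrac12\left(1+r+r^{n-1}+r^n\right). \tag{4}
$$

It is enough to treat finite dimensions. Indeed, local channels onto finite-dimensional subspaces approximate $\rho$ in trace norm and cannot increase $\Xi$. With the observables compressed to these subspaces, the scores converge to $v$.

## 3 A single device

In this section we fix one party and drop its index. We show that $a$ splits into two parts controlled by a single four-outcome measurement. The first two subsections prove the dual form of this statement.

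### 3.1 An auxiliary operator

**Lemma 1.** *Let $R,S$ be positive definite, with $R+\gamma S\le1$ and $S+\gamma R\le1$. There is an operator $h$ such that*

$$
S^{1/2}(1-h)R^{1/2}\preceq(1-S,\,1-R), \tag{5}
$$

$$
\|S^{1/2}h(1-S)^{1/2}\|\le r_0,\qquad\|(1-R)^{1/2}hR^{1/2}\|\le r_0. \tag{6}
$$

*Proof.* The hypotheses give $R,S<1$. Put $\hat R=R(1-R)^{-1}$, $\hat S=S(1-S)^{-1}$, $\kappa=10/3$ and

$$
h=1-2\kappa(\kappa^2+\hat R\hat S)^{-1}.
$$

With $T=\hat S^{1/2}\hat R^{1/2}$ we find

$$
\hat S^{1/2}(1-h)\hat R^{1/2}=2\kappa(\kappa^2+TT^\dagger)^{-1}T .
$$

This is a contraction, since $2\kappa z\le\kappa^2+z^2$. Equation (5) follows.

Next, $h=\hat S^{-1/2}G\hat S^{1/2}$ with the Hermitian operator $G=1-2\kappa(\kappa^2+TT^\dagger)^{-1}$. Hence

$$
S^{1/2}h(1-S)^{1/2}=(1-S)^{1/2}G\,S^{1/2}.
$$

Write $y=1-S$. Since $1-R\ge\gamma S$, we have $\hat R\le(\gamma S)^{-1}-1$, and therefore

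$$
0\le TT^\dagger\le\frac{1-\gamma+\gamma y}{\gamma y}.
$$

Inversion reverses operator inequalities, so

$$
0.4\le G\le e,\qquad e=\frac{237+343y}{237+763y}.
$$

Define the midpoint and half-width

$$
g=\frac{e+0.4}{2},\qquad d=\frac{e-0.4}{2}=\frac{71.1+18.9y}{237+763y}\le0.3 .
$$

Then $G-g\preceq(d,d)$, which gives

$$
y^{1/2}(G-g)(1-y)^{1/2}\preceq\left(\tfrac54yd,\ \tfrac45(1-y)d\right). \tag{7}
$$

We claim that

$$
g\sqrt{y(1-y)}\preceq\left(r_0-\tfrac54yd,\ r_0-\tfrac45(1-y)d\right). \tag{8}
$$

All terms in Eq. (8) are functions of $y$, so it is a scalar statement for $y\in[0,1]$. The second diagonal entry is at least $0.1$. Since $g^2-d^2=0.4e$, the determinant is

$$
r_0^2-r_0d\,(0.8+0.45y)-0.4\,e\,y(1-y).
$$

Multiplied by $237+763y$, it becomes

$$
\begin{aligned}
&137.2y^3-45.2917y^2-22.6163y+8.058\\
&\quad=137.2\,(y-0.37)^2(y+0.41)+0.3571012+0.2275y-0.0157y^2,
\end{aligned}
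$$

which is positive on $[0,1]$. This proves Eq. (8). Adding Eqs. (7) and (8) gives the first bound in Eq. (6).

Finally, $h=\hat R^{1/2}G'\hat R^{-1/2}$ with $G'=1-2\kappa(\kappa^2+T^\dagger T)^{-1}$. Thus

$$
(1-R)^{1/2}hR^{1/2}=\left[(1-R)^{1/2}G'R^{1/2}\right]^\dagger ,
$$

and the same argument with $R$ and $S$ exchanged gives the second bound. ∎

### 3.2 A norm bound

**Lemma 2.** *Let $R,S$ be as in Lemma 1, and suppose that $\tau\preceq(R,S)$ and $r\tau\preceq(1-S,1-R)$. Then $B=a\otimes\tau+a^\dagger\otimes\tau^\dagger$ has norm at most $1$.*

*Proof.* We may assume $A_x^2=1$. Otherwise we replace each $A_x$ by

$$
\begin{pmatrix}A_x&(1-A_x^2)^{1/2}\\(1-A_x^2)^{1/2}&-A_x\end{pmatrix},
$$

and the original $B$ is a compression of the new one.

**Fourier components.** For $j=0,\dots,m-1$, let

$$
f_j=\frac1m\sum_xe^{i\pi(2j+1)x/m}A_x,\qquad E_j=f_jf_j^\dagger .
$$

Then $f_0=a$ and $f_{m-1}=a^\dagger$. Orthogonality of characters gives

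$$
\sum_jE_j=1,\qquad\sum_{j\in\mathbb Z_m}f_{j+1}f_j^\dagger=\frac1m\sum_xe^{2\pi ix/m}A_x^2=0 .
$$

The term $j=m-1$ of the second sum is $a^2$. Hence

$$
a^2=-\sum_{j=0}^{m-2}f_{j+1}f_j^\dagger,\qquad f_{j+1}f_j^\dagger\preceq(E_{j+1},E_j). \tag{9}
$$

We also have $a^2\preceq(E_0,E_{m-1})$.

**Splitting $\tau^2$.** There are contractions $C,C'$ with

$$
\tau=R^{1/2}CS^{1/2}=r^{-1}(1-S)^{1/2}C'(1-R)^{1/2}.
$$

Take $h$ from Lemma 1 and write $\tau^2=M+M'$, where $M=\tau h\tau$ and $M'=\tau(1-h)\tau$.

Using the first factorization on both sides of $M'$, Eq. (5) gives

$$
M'\preceq\left(R^{1/2}C(1-S)C^\dagger R^{1/2},\ S^{1/2}C^\dagger(1-R)CS^{1/2}\right).
$$

It follows that $M'\preceq(R-\tau\tau^\dagger,\ S-\tau^\dagger\tau)$. We tensor this with $a^2\preceq(E_0,E_{m-1})$ and insert it in

$$
B^2=E_0\otimes\tau\tau^\dagger+E_{m-1}\otimes\tau^\dagger\tau+(a^2\otimes\tau^2+\text{H.c.}).
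$$

The result is

$$
B^2\le E_0\otimes R+E_{m-1}\otimes S+(a^2\otimes M+\text{H.c.}). \tag{10}
$$

For $M$ we use one factorization of each kind, in both orders. Equation (6) and $r_0/r=\sqrt\theta$ give

$$
M\preceq(\theta R,\ 1-R),\qquad M\preceq(1-S,\ \theta S).
$$

Put $\delta=1/(m-2)$ and $t_j=j\delta$ for $0\le j\le m-2$. Convex combinations yield $M\preceq(P_j,Q_j)$ with

$$
P_j=(1-t_j)\theta R+t_j(1-S),\qquad Q_j=(1-t_j)(1-R)+t_j\theta S .
$$

**Collecting terms.** By Eqs. (9) and (10),

$$
B^2\le E_0\otimes(R+Q_0)+E_{m-1}\otimes(S+P_{m-2})+\sum_{j=0}^{m-3}E_{j+1}\otimes(P_j+Q_{j+1}).
$$

The first two brackets equal $1$. For the others, put $D_j=(1-t_j)R+t_{j+1}S$, so that

$$
P_j+Q_{j+1}-1=\delta(R+S-1)-(1-\theta)D_j .
$$

By hypothesis, $R+S-1$ is bounded above by both $(1-\gamma)R$ and $(1-\gamma)S$. Therefore $(1+\delta)(R+S-1)\le(1-\gamma)D_j$. Since

$$
\frac{\delta(1-\gamma)}{1+\delta}=\frac{1-\gamma}{m-1}=1-\theta ,
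$$

we obtain $P_j+Q_{j+1}\le1$. Thus $B^2\le\sum_jE_j\otimes1=1$. ∎

### 3.3 Decomposition of the observables

**Proposition 3.** *There are positive semidefinite operators $s_0,s_1,w_0,w_1$ with sum $1$, and a splitting $a=a'+a''$, such that*

$$
a'\preceq(p+\gamma s_1,\ q+\gamma s_0),\qquad a''\preceq(rw_1,\ rw_0), \tag{11}
$$

*where $p=s_0+w_0$ and $q=s_1+w_1$.*

*Proof.* The operators admitting such a splitting form a compact convex set $\mathcal K$. By the separation theorem, it suffices to show that, for every $T$,

$$
2\,\mathrm{Re}\,\mathrm{tr}(T^\dagger a)\le\max_{k\in\mathcal K}2\,\mathrm{Re}\,\mathrm{tr}(T^\dagger k). \tag{12}
$$

The right-hand side is a semidefinite program. Attaching one $2\times2$ block multiplier to each relation in Eq. (11), we find that its dual minimizes $\mathrm{tr}\,\omega$ subject to

$$
T\preceq(R,S),\qquad T\preceq(R',S'),
$$

$$
\omega\ge R+\gamma S,\qquad\omega\ge S+\gamma R,\qquad\omega\ge R+rS',\qquad\omega\ge S+rR' .
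$$

The last four constraints correspond to $s_0,s_1,w_0,w_1$, respectively. The dual is strictly feasible, so the two values agree by Slater's theorem [16]. The dual infimum may be taken over strictly feasible points.

Fix such a point and conjugate all variables by $\omega^{-1/2}$. Then $\tau=\omega^{-1/2}T\omega^{-1/2}$ satisfies the hypotheses of Lemma 2, and so does its entrywise complex conjugate $\bar\tau$. With $|\Omega\rangle=\sum_i\omega^{1/2}|i\rangle\otimes|i\rangle$, we obtain

$$
2\,\mathrm{Re}\,\mathrm{tr}(T^\dagger a)=\langle\Omega|a\otimes\bar\tau+a^\dagger\otimes\bar\tau^\dagger|\Omega\rangle\le\langle\Omega|\Omega\rangle=\mathrm{tr}\,\omega .
$$

Taking the infimum proves Eq. (12). ∎

## 4 Extracting the GHZ state

### 4.1 The local channels

By Naimark's theorem, an isometry $V$ turns $s_0,s_1,w_0,w_1$ into orthogonal projections with sum $1$. We keep the same names for them. Equation (11) and fact 1 give $a=V^\dagger(\tilde a'+\tilde a'')V$, where

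$$
\tilde a'=(p+\sqrt\gamma\,s_1)\,C\,(q+\sqrt\gamma\,s_0),\qquad\tilde a''=r\,w_1C'w_0 \tag{13}
$$

for contractions $C,C'$. We may assume $C=(1-w_1)C(1-w_0)$.

For any operator $M$, let $M^\sharp$ be obtained by replacing its singular values by their square roots. This operation respects tensor products. Put $k=(pCq)^\sharp$.

Since $k=pkq$ is a contraction, $k\preceq(p,q)$. As $p+q=1$, Choi's theorem [16] provides a channel $\Lambda$ with

$$
\Lambda^\dagger(|0\rangle\langle0|)=p,\qquad\Lambda^\dagger(|1\rangle\langle1|)=q,\qquad\Lambda^\dagger(|0\rangle\langle1|)=k .
$$

Each party applies $V$ and then $\Lambda$. Bold letters will denote tensor products over the parties. The extracted fidelity is the expectation of

$$
K=\tfrac12(\mathbf p+\mathbf q+\mathbf k+\mathbf k^\dagger)
$$

in the dilated state. The score is the expectation of $\mathbf a+\mathbf a^\dagger$, where $\mathbf a=\bigotimes_j(\tilde a_j'+\tilde a_j'')$.

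### 4.2 A block estimate

**Lemma 4.** *Let $C$ be a contraction, let $P,Q$ be projections with complements $P^\perp,Q^\perp$, and let $0.67\le\mu\le1$. Then*

$$
(P+\sqrt\gamma P^\perp)\,C\,(Q+\sqrt\gamma Q^\perp)-(1-\mu)(PCQ)^\sharp\preceq(\mu P+rP^\perp,\ \mu Q+rQ^\perp).
$$

*Proof.* After adding zero rows or columns and changing bases, we may assume that the corner $PCQ$ is a square diagonal matrix $c\ge0$. Put $s=(1-c^2)^{1/2}$. The parametrization of block contractions [17, 18] states that

$$
C=\begin{pmatrix}c&sG\\Fs&-FcG+(1-FF^\dagger)^{1/2}H(1-G^\dagger G)^{1/2}\end{pmatrix}
$$

for some contractions $F,G,H$. The operator in the lemma therefore equals

$$
(1\oplus F)\,N\,(1\oplus G)+0\oplus\gamma(1-FF^\dagger)^{1/2}H(1-G^\dagger G)^{1/2},
$$

where

$$
N=\begin{pmatrix}c-(1-\mu)\sqrt c&\sqrt\gamma\,s\\\sqrt\gamma\,s&-\gamma c\end{pmatrix}.
$$

Since $\gamma\le r$, facts 1–4 reduce the claim to $\mathrm{diag}(\mu,r)\mp N\ge0$ for scalar $c\in[0,1]$.

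Both matrices increase with $\mu$ and $r$, so we may take $\mu=0.67$ and $r=0.34$. Their lower diagonal entries are positive. With $u=\sqrt c$, their determinants are

$$
(1-u)(0.0178+0.13u-0.0693u^2)
$$

and

$$
0.0178-0.1122u+0.1993u^2+0.0693u^3 .
$$

The first is nonnegative on $[0,1]$. The second is positive because $0.1122^2<4\times0.0178\times0.1993$. ∎

### 4.3 Combining the parties

Let us now prove the Theorem. Set

$$
b=r+r^{n-1},\qquad2\mu-1=b-r^n,
$$

so that $0.67\le\mu<1$. The operator $\nu=\sum_jq_j$ counts the parties in the range of $q$. The projections $\mathbf p$ and $\mathbf q$ correspond to $\nu=0$ and $\nu=n$.

Expand $\mathbf a=\sum_J\mathbf a_J$, where $\mathbf a_J$ contains $\tilde a_j''$ for $j\in J$ and $\tilde a_j'$ otherwise. Define

$$
L_J=\bigotimes_{j\in J}w_{1,j}\bigotimes_{j\notin J}(1-w_{1,j}),
$$

and define $L'_J$ in the same way with $w_0$. Each of these two families consists of orthogonal projections that sum to $1$ and commute with $\nu$.

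For $J\ne\emptyset$, Eq. (13) and $\gamma\le r$ give

$$
\mathbf a_J\preceq(r^\nu L_J,\ r^{n-\nu}L'_J). \tag{14}
$$

For these $J$ we have $L_J\le\mathbf p^\perp$ and $L'_J\le\mathbf q^\perp$.

For $J=\emptyset$ we have $\mathbf a_\emptyset=\gamma^{\nu/2}\,\mathbf C\,\gamma^{(n-\nu)/2}$, with $\mathbf C=L_\emptyset\mathbf CL'_\emptyset$ and $(\mathbf{pCq})^\sharp=\mathbf k$. Apply Lemma 4 to $\mathbf C,\mathbf p,\mathbf q$, and multiply on the left and right by

$$
\mathbf p+\gamma^{(\nu-1)/2}\mathbf p^\perp L_\emptyset
\qquad\text{and}\qquad
\mathbf q+\gamma^{(n-\nu-1)/2}\mathbf q^\perp L'_\emptyset ,
$$

respectively. These factors leave $\mathbf k$ unchanged. Using $\gamma\le r$ again, we obtain

$$
\mathbf a_\emptyset-(1-\mu)\mathbf k\preceq\left(\mu\mathbf p+r^\nu\mathbf p^\perp L_\emptyset,\ \mu\mathbf q+r^{n-\nu}\mathbf q^\perp L'_\emptyset\right). \tag{15}
$$

The sum of Eq. (15) and all the relations (14) is

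$$
\mathbf a-(1-\mu)\mathbf k\preceq\left(\mu\mathbf p+r^\nu\mathbf p^\perp,\ \mu\mathbf q+r^{n-\nu}\mathbf q^\perp\right).
$$

By fact 3,

$$
\mathbf a+\mathbf a^\dagger-2(1-\mu)K\le(2\mu-1)(\mathbf p+\mathbf q)+r^\nu\mathbf p^\perp+r^{n-\nu}\mathbf q^\perp .
$$

The right-hand side is a function of $\nu$. For $\nu=0$ and $\nu=n$ it equals $2\mu-1+r^n=b$. For the other values it equals $r^\nu+r^{n-\nu}$, which is at most $b$ by convexity. Taking expectations gives

$$
v-(1-b+r^n)\langle K\rangle\le b .
$$

This proves Eq. (3), and Eq. (4) follows by setting its right-hand side equal to $1/2$. ∎

## 5 Applications to benchmarking

### 5.1 Comparison with the two-setting optimum

By Eq. (4), $v_*<1/\sqrt2$ exactly when $r+r^{n-1}+r^n<\sqrt2-1$. This holds for

- $m\ge4$ and $n\ge6$,
- $m\ge5$ and $n\ge5$, and
- $m\ge12$ and $n\ge4$.

In these cases the bound (3) exceeds the optimal MABK bound (1) for all

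$$
v_*<v<1-\frac{r^n}{(1+1/\sqrt2)(1-r-r^{n-1}+r^n)-1}.
$$

The excluded interval near $v=1$ shrinks exponentially with $n$. For $m=32$, its width is about $0.047$ at $n=5$ and below $10^{-6}$ at $n=16$. Table 1 lists some thresholds and slopes.

| Settings $m$ | Threshold, $n=5$ | Threshold, $n\to\infty$ | Slope, $n\to\infty$ | Limit $c_m$ |
|---|---|---|---|---|
| 2 (MABK [7]) | 0.707 | 0.707 | 1.707 | 0.707 |
| 4 | 0.715 | 0.698 | 1.656 | 0.653 |
| 8 | 0.692 | 0.680 | 1.565 | 0.641 |
| 16 | 0.685 | 0.675 | 1.537 | 0.638 |
| 32 | 0.682 | 0.672 | 1.525 | 0.637 |
| $\to\infty$ | 0.679 | 0.670 | 1.515 | 0.637 |

*Table 1. Rounded values from Eqs. (1), (3) and (4). The last column is a lower limit on any threshold for the score (2), derived in Section 5.3.*

### 5.2 A 5-qubit processor

The test needs no additional entangling gates. With the native gates of [1], setting $x$ is implemented by one rotation $R(\pi/2,\ \pi x/m-\pi/2)$ before readout.

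For $n=5$ and $m=32$, a score of $0.70$ certifies $\Xi\ge0.528$, while the same MABK score certifies nothing. The mitigated value $M_5=13.43$ of [1] corresponds to $v\approx0.839$. At that score, Eq. (1) gives about $0.726$ and Eq. (3) gives about $0.744$.

These numbers only illustrate the formulas. An actual certificate needs new data, taken without readout error mitigation and with independent local measurements. The raw value $M_5=7.708$ of [1] is below both thresholds.

### 5.3 Limits of the test

Let us recall the usual biseparable strategy [7, 11]. Party 1 always outputs $+1$, which gives

$$
|a_1|=c_m=\frac{1}{m\sin(\pi/2m)} .
$$

The other parties make the intended measurements on a GHZ state whose phase cancels that of $a_1$. The score is then $c_m$. The extractability is $1/2$, because local channels keep party 1 unentangled.

Now mix this strategy with the ideal one, on orthogonal subspaces of party 1. Since $\Xi$ is convex, no bound valid at a score $v\ge c_m$ can exceed

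$$
\frac12+\frac{v-c_m}{2(1-c_m)} .
$$

The threshold of the test (2) therefore lies between $c_m$ and $v_*$.

## 6 Summary

We have shown that an $m$-setting Bell score certifies GHZ fidelity for any number $n\ge3$ of parties, in any local dimension. For the values of $m$ and $n$ in Section 5.1, the certificate is nontrivial at noise levels where the MABK score provably gives none. As $m$ and $n$ grow, it tends to $\Xi\ge(v-0.34)/0.66$.

## 7 Discussion

We have not determined the optimal multi-setting bound. In the limit of many settings and parties, the threshold is now known to lie between $2/\pi\approx0.637$ and $0.67$. This closes a little over half of the interval left by the two-setting result.

At fixed $n$, Eq. (3) loses a term of order $r^n$ at $v=1$, so Eq. (1) remains better for nearly perfect states. When $m$ is divisible by four, the available settings include those of an MABK test, and both bounds can be used.

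It remains open whether the line in Section 5.3 is the exact answer for large $n$. It also remains open whether Eq. (3) extends to the operator of [12], which keeps only the settings whose sum is divisible by $m$.
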